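\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\def\P{{\mathcal P}}

\title{Unfolding Manhattan Towers with a Chain of Rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Damian, Flatland and O'Rourke that
every Manhattan Tower can be edge-unfolded after a $4\times5\times1$
refinement of its vertex grid. The surface is cut by one local rule into a
chain of rectangles with flaps. The same proof shows that a
$1\times2\times1$ refinement is enough.
\end{abstract}

\section{Introduction}

To \emph{unfold} a polyhedron is to cut its surface so that it opens into one
planar piece without overlap~\cite{DO07}. Cuts along edges do not always
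suffice, even for orthogonal polyhedra~\cite{BDD98}. For these one therefore
also allows cuts along the \emph{vertex grid}, traced on the surface by the
coordinate planes through the vertices, or along a refinement of that grid.
Some refinement suffices for every orthogonal polyhedron of genus
zero~\cite{DFO07}, and indeed a linear one does~\cite{CY17}. Constant
refinement is known to suffice for special classes, among them
orthostacks~\cite{BDD98} and orthogrids~\cite{DDF13}.

Damian, Flatland and O'Rourke~\cite{DFO08} proved that a $4\times5\times1$
refinement suffices for Manhattan Towers, the orthogonal terrains over a
simple polygon. They slice the tower into slabs and recurse over the tree of
slabs. A strip spirals forward and then backward around each slab, two kinds
of suture connect it to the strips of the children, and further modifications
account for differences in height. Later work dispensed with refinement when
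the base is a rectangle~\cite{OR07} or, for polycubes, is
H-convex~\cite{RALZ}. For arbitrary bases we know of no simpler proof and no
smaller refinement; $4\times5$ is still the bound quoted in~\cite{DM24}.

Here we prove the theorem without spirals, recursive unfolding or case
analysis, and lower the refinement to $1\times2\times1$
(Theorem~\ref{thm:main}). We leave the top and the bottom of each slab whole,
as two rectangles, and cut the side wall of the lowest layer into rectangles
that link tops to bottoms. Each rectangle is joined to its two neighbors on
opposite sides, so the chain unfolds from left to right and cannot overlap
itself. The only thing left to check is that there is just one chain.

Several ingredients are borrowed. The slabs, and the plan of hanging front and
back faces from a horizontally monotone strip, are those of~\cite{DFO08};
such strips go back to~\cite{BDD98}. The top of a slab is unrolled as a single
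rectangle in~\cite{OR07}. Lemma~\ref{lem:chords} is a form of a known fact
about meanders, that a noncrossing matching and its rotation by one step form
a single loop (see~\cite{Hal06,GNP17} for this setting), and we include its
proof. What we add is the linking rule of Sec.~\ref{sec:seams}.

\section{Definitions}

A \emph{Manhattan Tower} (MT) is an orthogonal polyhedron $\P$ in the
halfspace $z\ge0$ whose cross-section $Q$ at $z=0$ is a simple orthogonal
polygon, and whose horizontal cross-sections can only shrink as $z$ increases.
The vertex grid divides the \emph{base} $Q$ into rectangular \emph{cells}, and
$\P$ is the union of boxes $c\times[0,h(c)]$, one for each cell $c$. We write
$h_0=\min_c h(c)>0$ for the height of the lowest layer.

The $k_1\times k_2\times k_3$ \emph{refinement} divides each interval between
consecutive grid planes into $k_1$, $k_2$ or $k_3$ equal parts, in the $x$,
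$y$ and $z$ directions respectively. We say that $\P$ can be
\emph{edge-unfolded} with this refinement if it can be unfolded by cutting
only along edges of the refined grid. As in~\cite{DFO08}, nonoverlap means
that no two interior points of the unfolded piece coincide. We assume
throughout that $k_2\ge2$.

\section{Rows and Chords}
\label{sec:rows}

Let $y_0<y_1<\cdots$ be the $y$-coordinates of the vertices of $\P$. The
lines $y=y_i$ divide $Q$ into rectangles $r=[a,b]\times[y_i,y_{i+1}]$, which
we call \emph{rows}. Each row is a union of cells, and its left and right
sides lie on $\partial Q$. Since $k_2\ge2$, some plane $y=y^*$ of the refined
grid has $y_i<y^*<y_{i+1}$. Choose one, and call $[a,b]\times\{y^*\}$ the
\emph{chord} of $r$. The chords are pairwise disjoint and meet $\partial Q$
only at their endpoints.

Orient $\partial Q$ clockwise. If there are $m$ rows, the chord endpoints cut
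$\partial Q$ into $2m$ directed \emph{arcs} (Fig.~\ref{fig:example}a). Each
endpoint $p$ is interior to the left or right side of its row, and is the only
endpoint on that side. It splits the side into a segment $e^-(p)$ on the arc
that ends at $p$ and a segment $e^+(p)$ on the arc that starts at $p$.

\begin{lem}\label{lem:chords}
Let $m\ge1$ pairwise disjoint chords of a simple polygon cut its oriented
boundary into $2m$ arcs. Form a multigraph $G$ on the arcs as follows: for
each chord $pq$, join the arcs that end at $p$ and $q$, and join the arcs that
start at $p$ and $q$. Then $G$ is connected.
\end{lem}

\begin{proof}
We use induction on $m$. For $m=1$ the two arcs are joined. Let $m\ge2$.
Among the boundary paths between the two endpoints of a chord, take one that
contains the fewest chord endpoints. It is a single arc $\beta$: any chord
with an endpoint inside the path has both endpoints there, since chords do not
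cross, and would give a path with fewer.

Let $\beta$ run from $p$ to $q$, let $\alpha$ be the arc ending at $p$, and
let $\gamma$ be the arc starting at $q$. The two edges that the chord $pq$
contributes to $G$ are $\alpha\beta$ and $\beta\gamma$. Deleting this chord
merges $\alpha,\beta,\gamma$ into one arc, which starts where $\alpha$ starts
and ends where $\gamma$ ends. Thus the graph of the remaining chords is $G$
with these two edges contracted. It is connected by induction, and hence so
is $G$.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tabular}{c@{\hspace{0.04\linewidth}}c}
\begin{tikzpicture}[scale=1.15,font=\small]
\fill[black!20] (1,0) rectangle (2,1);
\draw[gray] (0,1)--(1,1) (2,1)--(3,1);
\draw[thick] (0,0)--(0,2)--(1,2)--(1,1)--(2,1)--(2,2)--(3,2)--(3,0)--cycle;
\draw[thick,->] (1,0)--(0.5,0);
\draw[dashed] (0,0.5)--(3,0.5) (0,1.5)--(1,1.5) (2,1.5)--(3,1.5);
\foreach \x/\y in {0/0.5,0/1.5,1/1.5,2/1.5,3/1.5,3/0.5}
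  \fill (\x,\y) circle (0.05);
\node at (-0.27,1) {$\alpha_1$};  \node at (0.5,2.2) {$\alpha_2$};
\node at (1.5,1.2) {$\alpha_3$};  \node at (2.5,2.2) {$\alpha_4$};
\node at (3.27,1) {$\alpha_5$};   \node at (1.5,-0.22) {$\alpha_6$};
\node at (0.5,0.27) {$r_1$}; \node at (0.5,1.25) {$r_2$};
\node at (2.5,1.25) {$r_3$};
\end{tikzpicture}
&
\begin{tikzpicture}[scale=0.5,font=\scriptsize]
\foreach \x/\ya/\yb/\n in {0/0/1/1,2/1/3/2,4/3/5/3,6/5/7/4,8/7/8/5,14/8/12/6}
  \draw[fill=black!8] (\x,\ya) rectangle node {$L_{\n}$} ({\x+1},\yb);
\draw (1,0.5) rectangle node {$T_2$} (2,1.5);
\draw (3,2.5) rectangle node {$B_2$} (4,3.5);
\draw (5,4.5) rectangle node {$T_3$} (6,5.5);
\draw (7,6.5) rectangle node {$B_3$} (8,7.5);
\draw (9,7.5) rectangle node {$T_1$} (14,8.5);
\draw (15,11.5) rectangle node {$B_1$} (18,12.5);
\draw[fill=black!45] (11,8.5) rectangle (12,9.5);
\draw[fill=black!45] (11,6.5) rectangle (12,7.5);
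\end{tikzpicture}
\\
(a) & (b)
\end{tabular}
\caption{(a) Rows, chords (dashed) and arcs of an MT of six unit cubes. The
shaded cell has height $2$ and the others have height $1$. (b) Its unfolding.
$L_i$ is the link of $\alpha_i$; $T_j$ and $B_j$ are the roof and floor of
$r_j$; the two flaps are dark.}
\label{fig:example}
\end{figure}

\section{Surface Pieces}
\label{sec:pieces}

We divide the surface of $\P$ into pieces of four kinds. A piece of any of the
first three kinds unrolls to a rectangle, and we single out two opposite sides
of that rectangle as its \emph{ends}.

\begin{enumerate}
\item The \emph{link} of an arc $\alpha$ is $\alpha\times[0,h_0]$. It has a
lower end $\alpha\times\{0\}$ and an upper end $\alpha\times\{h_0\}$.

\item The \emph{floor} of a row $r$ is $r\times\{0\}$. Its ends are the left
and right sides of $r$, at height $0$.

\item The \emph{roof} of a row $r=[a,b]\times[y_i,y_{i+1}]$ is the strip of
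width $y_{i+1}-y_i$ that starts at $x=a$, $z=h_0$, climbs to the top of the
first cell of $r$, follows the tops of the cells of $r$ and the vertical steps
between them, and descends to $x=b$, $z=h_0$. (The climb or the descent may
have length zero.) Its ends are the left and right sides of $r$, at height
$h_0$.

\item Let $f$ be an $x$-parallel side of a cell $c$. Let $h'$ be the height of
the cell across $f$, or $h_0$ if there is none. If $h'<h(c)$, the rectangle
$f\times[h',h(c)]$ is a \emph{flap} of $c$. Its upper edge is a side of the
top of $c$.
\end{enumerate}

These pieces tile the surface. The floors tile the bottom. Because $\P$
contains $Q\times[0,h_0]$, the vertical surface below height $h_0$ is
$\partial Q\times[0,h_0]$, which the links tile. The roofs tile the top faces
and the parts above height $h_0$ of the faces perpendicular to $x$. The flaps
tile the parts above height $h_0$ of the faces perpendicular to $y$. All
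pieces are bounded by edges of the refined grid.

\section{Unfolding MTs}

\subsection{Linking Rule}
\label{sec:seams}

We cut the pieces apart, except along the upper edges of the flaps and along
the following \emph{seams}. For each row $r$ and each endpoint $p$ of its
chord:
\begin{itemize}
\item the \textbf{roof} of $r$ stays joined to the link of the arc that
\textbf{ends} at $p$, along $e^-(p)\times\{h_0\}$;
\item the \textbf{floor} of $r$ stays joined to the link of the arc that
\textbf{starts} at $p$, along $e^+(p)\times\{0\}$.
\end{itemize}
Each seam is a segment of positive length that lies in an end of both pieces
it joins, and consists of edges of the refined grid.

\begin{lem}\label{lem:cycle}
Each end of each link, roof and floor contains exactly one seam, and the seams
join these $4m$ pieces into a single cycle.
\end{lem}

\begin{proof}
A roof or floor has one seam for each endpoint of its chord, one on each end.
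An arc has one final point and one initial point, so its link has one seam on
the upper end and one on the lower end. Every piece thus has two seams, and
the pieces form disjoint cycles. The roof and the floor of a row with chord
$pq$ connect exactly the two pairs of arcs that $pq$ joins in
Lemma~\ref{lem:chords}. By that lemma there is only one cycle.
\end{proof}

\subsection{Planar Layout}

\begin{thm}\label{thm:main}
Every Manhattan Tower can be edge-unfolded with a $k_1\times k_2\times k_3$
refinement of the vertex grid whenever $k_2\ge2$. In particular, this holds
for the $4\times5\times1$ and the $1\times2\times1$ refinements.
\end{thm}

\begin{proof}
Cut the surface as above, and then cut any one seam. All cuts follow the
refined grid. By Lemma~\ref{lem:cycle}, what remains is a chain of rectangles
$R_1,\dots,R_{4m}$ with flaps attached to the roofs. It is connected, and by
Sec.~\ref{sec:pieces} it comprises the whole surface.

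Place $R_1$ in the plane with its ends vertical and its seam to $R_2$ on the
right end. Suppose that $R_j$ has been placed with its ends vertical and its
seam to $R_{j+1}$ on the right end. Flattening across this seam puts $R_{j+1}$
to the right of the vertical line through the seam, with one end on that line.
The seam to $R_{j+2}$, if there is one, lies on the other end of $R_{j+1}$,
which is its right end. By induction the rectangles occupy consecutive
vertical strips of the plane with disjoint interiors
(Fig.~\ref{fig:example}b).

Now consider a roof. The top of each of its cells $c$ has become a
subrectangle of the same vertical extent as the roof, with its two
$x$-parallel sides on the upper and lower boundaries of the roof. Each of
these sides carries at most one flap. So the flaps of $c$ unfold directly
above and directly below the top of $c$, outside the roof. The tops of
different cells have horizontal ranges with disjoint interiors, and these lie
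in the strip of their roof. Therefore no flap overlaps another piece.
\end{proof}

\begin{rem}
The unfolding of~\cite{DFO08} may touch itself along its boundary. Ours need
not. Consecutive rectangles $R_j,R_{j+1}$ meet only in their seam, because the
end of the link stops at one endpoint of the seam and the end of the roof or
floor stops at the other. Nonconsecutive rectangles are disjoint. A cell with
a flap is taller than $h_0$, so its top is at positive distance from the ends
of its roof, and the flap touches no other $R_j$. Finally, two flaps touch
only if they lie on the same side of a roof and belong to adjacent cells of
equal height. In that case they touch along the same segment on the surface,
and this segment may be left uncut. The result is a simple orthogonal polygon.
\end{rem}

\section{Conclusion}

Every Manhattan Tower unfolds into a chain of rectangles with flaps, using a
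$1\times2\times1$ refinement. The only cuts that leave the unrefined vertex
grid are the $2m$ vertical segments of length $h_0$ above the chord endpoints.
They allow the wall at each side of a row to be shared by two links, one
leading to the roof and one to the floor. Our argument does not remove these
cuts, and we leave open whether every Manhattan Tower can be unfolded with no
refinement at all.

\begin{thebibliography}{BDD$^+$98}

\bibitem[BDD$^+$98]{BDD98}
T.~Biedl, E.~Demaine, M.~Demaine, A.~Lubiw, M.~Overmars, J.~O'Rourke,
S.~Robbins, and S.~Whitesides.
Unfolding some classes of orthogonal polyhedra.
In \emph{Proc.\ 10th Canad.\ Conf.\ Comput.\ Geom.}, pages 70--71, 1998.

\bibitem[CY17]{CY17}
Y.-J.~Chang and H.-C.~Yen.
Improved algorithms for grid-unfolding orthogonal polyhedra.
\emph{Internat.\ J.\ Comput.\ Geom.\ Appl.}, 27, 2017.

\bibitem[DDF13]{DDF13}
M.~Damian, E.~Demaine, and R.~Flatland.
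Unfolding orthogrids with constant refinement.
arXiv:1310.4561, 2013.

\bibitem[DFO07]{DFO07}
M.~Damian, R.~Flatland, and J.~O'Rourke.
Epsilon-unfolding orthogonal polyhedra.
\emph{Graphs Combin.}, 23, 2007. arXiv:cs/0602095.

\bibitem[DFO08]{DFO08}
M.~Damian, R.~Flatland, and J.~O'Rourke.
Unfolding Manhattan Towers.
\emph{Comput.\ Geom.}, 40(2):102--114, 2008. arXiv:0705.1541.

\bibitem[DM24]{DM24}
M.~Damian and H.~Meijer.
Unfolding polycubes with orthogonally convex layers.
arXiv:2407.01326, 2024.

\bibitem[DO07]{DO07}
E.~D.~Demaine and J.~O'Rourke.
\emph{Geometric Folding Algorithms: Linkages, Origami, Polyhedra}.
Cambridge University Press, 2007.

\bibitem[GNP17]{GNP17}
I.~P.~Goulden, A.~Nica, and D.~Puder.
Asymptotics for a class of meandric systems, via the Hasse diagram of $NC(n)$.
arXiv:1708.05188, 2017.

\bibitem[Hal06]{Hal06}
H.~T.~Hall.
Meanders in a Cayley graph.
arXiv:math/0606170, 2006.

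\bibitem[O'R07]{OR07}
J.~O'Rourke.
Unfolding orthogonal terrains.
arXiv:0707.0610, 2007.

\bibitem[RALZ21]{RALZ}
L.~Richaume, E.~Andres, G.~Largeteau-Skapin, and R.~Zrour.
Unfolding H-convex Manhattan Towers.
\emph{J.\ Comb.\ Optim.}, doi:10.1007/s10878-021-00829-8.

\end{thebibliography}
\end{document}
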